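\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand\cX{{\mathcal X}}
\newcommand\cY{{\mathcal Y}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{observation}[theorem]{Observation}

\newcommand\lref[1]{Lemma~\ref{lem:#1}}
\newcommand\tref[1]{Theorem~\ref{thm:#1}}
\newcommand\sref[1]{Section~\ref{sec:#1}}
\newcommand\oref[1]{Observation~\ref{obs:#1}}

\begin{document}

\title{Exact Solutions of Non-adaptive Plurality Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Each of $n$ balls has one of $c$ colors, and a query tells whether two given balls have the same color. In the plurality problem one has to show a ball whose color class is larger than every other class, or state that there is no such ball. We prove that for all $n,c\ge 3$ a set of non-adaptive queries solves this problem if and only if it forms an $(n-\lceil\frac{n-2}{c-1}\rceil)$-connected graph. This determines the minimum number of queries and closes the gap between the bounds of Gerbner, Katona, P\'alv\"olgyi and Patk\'os. For weighted balls we characterize the query sets that identify the plurality class, and we find the exact number of queries needed for the worst choice of weights.
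\end{abstract}

\section{Introduction}

The plurality problem is a basic question of combinatorial search. An unknown coloring assigns one of $c$ colors to each of $n$ balls, and we may ask about pairs of balls whether their colors agree. A color class that is strictly larger than all the others is called the \textit{plurality class}, and its elements are \textit{plurality balls}. The task is to show a plurality ball or to state that none exists. A strategy is \textit{adaptive} if a query may depend on earlier answers, and \textit{non-adaptive} if all queries are fixed in advance.

For two colors this is the majority problem, whose adaptive version was solved by Saks and Werman \cite{SW}. The plurality problem was introduced by Aigner \cite{A}, and Aigner, De Marco and Montangero \cite{ADM} proved that for fixed $c$ its adaptive complexity is linear in $n$. Chung, Graham, Mao and Yao \cite{CGMY} showed that from three colors on, non-adaptive strategies need quadratically many queries.

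The asymptotics of the non-adaptive problem was found by Gerbner, Katona, P\'alv\"olgyi and Patk\'os \cite{GKPP}. Writing $P^*_c(n)$ for the minimum number of non-adaptive queries, they proved
\begin{equation}\label{eq:old}
\left\lceil\frac{1}{2}\left(n-1-\frac{n-1}{c-1}\right)n\right\rceil\le P^*_c(n)\le \frac{c-2}{2(c-1)}n^2+n .
\end{equation}
They also obtained $P^*_3(2k)=k(k+1)$, while for three colors and odd $n$ their estimates differ by a linear term. Later papers treat larger queries \cite{CGP,GLV} and adaptive weighted problems \cite{DGK}, but we know of no improvement of these bounds. Here we determine $P_c^*(n)$ for all $n,c\ge 3$.

\vskip 0.3truecm

We mostly use the notation of \cite{GKPP}. The set of balls is $V$, and the queries are the edges of the \textit{query graph} $G$ on $V$. A \textit{coloring} is a partition of $V$ into at most $c$ non-empty classes, and $c\ge3$ throughout. In the weighted problem the balls have known positive weights, forming a multiset $S$. The weight $w(F)$ of a set $F$ is the sum of the weights of its balls, and the plurality class is the class that is strictly heavier than all the others, if there is one. The minimum number of non-adaptive queries is then denoted by $P^*_c(S)$.

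We say that $G$ \textit{identifies the plurality class} if the answers always determine whether this class exists and, if it does, which balls belong to it. Such a graph certainly solves the plurality problem. Finally, $t_r(n)$ is the number of edges of the Tur\'an graph, the complete $r$-partite graph on $n$ vertices whose part sizes differ by at most one.

\vskip 0.3truecm

In \sref{tools} we study pairs of colorings that give the same answers. In \sref{plur} we use this to characterize, for arbitrary weights, the graphs that identify the plurality class. Our main result follows from the case of equal weights.

\begin{theorem}\label{thm:main}
Let $n,c\ge 3$. A query graph solves the unweighted plurality problem if and only if it is $\left(n-\left\lceil\frac{n-2}{c-1}\right\rceil\right)$-connected. Consequently,
\[
P^*_c(n)=\left\lceil\frac n2\left(n-\left\lceil\frac{n-2}{c-1}\right\rceil\right)\right\rceil .
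\]
\end{theorem}

This value is the lower bound that one gets from the minimum degree estimate in \cite[Lemma 4.1]{GKPP}, which is sharper than \eqref{eq:old}. What is new is the matching upper bound and the description of all graphs that solve the problem.

\sref{weight} deals with the number of queries in the weighted problem. It is proved in \cite[Theorem 4.3]{GKPP} that $P_c^*(S)\le\frac{c-1}{2c}n^2+n-c$ for every $S$. Together with \eqref{eq:old}, this leaves even the coefficient of $n^2$ in the worst case undetermined. We find the worst case exactly.

\begin{theorem}\label{thm:weight}
Let $n\ge c\ge 3$. As $S$ ranges over all multisets of $n$ positive weights,
\[
\max_S P^*_c(S)=t_{c-1}(n)+\left\lceil\frac{n-1}{c-1}\right\rceil .
\]
\end{theorem}

\section{Tools}
\label{sec:tools}

Fix a query graph $G$. A set of balls is \textit{disconnected} if it can be split into two non-empty parts with no edge of $G$ between them, and \textit{connected} otherwise. Two partitions $\cX,\cY$ of a set $U\subseteq V$ are \textit{equivalent} if they give the same answer to every query inside $U$. Their restrictions to any subset of $U$ are then equivalent as well. A class is \textit{common} if it belongs to both partitions.

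In these terms, $G$ solves the plurality problem if in every equivalence class of colorings either no coloring has a plurality ball, or some ball is a plurality ball in all of them. All our lower bounds come from splitting a class in two, as do the non-adaptive lower bounds in \cite{GKPP}.

\begin{observation}\label{obs:split}
Let $\cX$ be a coloring with at most $c-1$ classes, and let $F\in\cX$ be the disjoint union of non-empty sets $F_1,F_2$ with no edge between them. Replacing $F$ by $F_1$ and $F_2$ gives an equivalent coloring $\cX'$. Moreover, $G$ does not solve the plurality problem if

\noindent (i) $\cX$ has exactly two heaviest classes and $F$ is one of them, or

\noindent (ii) $F$ is the plurality class of $\cX$, and another class of $\cX$ has weight at least $\max\{w(F_1),w(F_2)\}$.
\end{observation}

\begin{proof}
The split changes no answer. In case (i), $\cX'$ has a plurality class and $\cX$ has none. In case (ii), no ball of $F$ is a plurality ball in $\cX'$.
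\end{proof}

For the upper bounds we have to find disconnected sets in any two distinct equivalent colorings.

\begin{observation}\label{obs:cross}
Let $\cX$ and $\cY$ be equivalent partitions of $U$.

\noindent (i) If $X\in\cX$ and $Y\in\cY$ intersect and $X\ne Y$, then $X\cup Y$ is disconnected.

\noindent (ii) Let $X,X'\in\cX$ be distinct and let $Y,Y'\in\cY$ be distinct. If $X\cup X'=Y\cup Y'$ and $X$ meets both $Y$ and $Y'$, then $X\cup X'$ is disconnected.
\end{observation}

\begin{proof}
Two balls that share a class in exactly one of the partitions are not adjacent. Hence in (i) there is no edge between $X\cap Y$ and $X\triangle Y$, and in (ii) there is none between $(X\cap Y)\cup(X'\cap Y')$ and $(X\cap Y')\cup(X'\cap Y)$. All four sets are non-empty.
\end{proof}

The next lemma is a local statement about the bipartite graph of intersecting classes. It is similar in spirit to Sumner's description \cite{S} of the graphs in which every maximal matching is perfect.

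\begin{lemma}\label{lem:step}
Let $\cX$ and $\cY$ be equivalent partitions of $U$, and let $A\in\cX\setminus\cY$. Then at least one of the following holds.

\noindent (a) Some disconnected set $Z$ with $A\subseteq Z\subseteq U$ contains two classes of $\cX$ or two classes of $\cY$.

\noindent (b) There are a class $B\in\cY$ meeting $A$ and a class $A'\in\cX\cup\cY$ meeting $A\cup B$ such that $A'\setminus(A\cup B)$ is non-empty and is not a common class of the restrictions of $\cX$ and $\cY$ to $U\setminus(A\cup B)$.
\end{lemma}

\begin{proof}
Suppose that both fail. If $A$ lies in a class $Y\in\cY$, then $Y$ meets another class $X\in\cX$, and $Z=X\cup Y$ satisfies (a) by \oref{cross} (i). So $A$ meets at least two classes of $\cY$. For each such class $Y$ the set $A\cup Y$ is disconnected. As (a) fails,
\begin{equation}\label{eq:noclass}
A\cup Y \textrm{ contains no class other than $A$ and $Y$.}
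\end{equation}

Let $Y,Y'$ be any two distinct classes of $\cY$ that meet $A$. By \eqref{eq:noclass}, the set $Y'\setminus A$ is non-empty. Since (b) fails for $B=Y$ and $A'=Y'$, we have $Y'\setminus A=X\setminus Y$ for some $X\in\cX\setminus\{A\}$. Thus $X\subseteq Y\cup Y'$. Also, $X$ meets $Y$, for otherwise $X\subseteq Y'$, contrary to \eqref{eq:noclass} applied to $Y'$. In summary, $Y'\setminus A$ lies in a single class $X$ of $\cX$, and the classes of $\cY$ that meet $X$ are exactly $Y$ and $Y'$.

Here $X$ depends only on $Y'$, so $Y'$ determines $Y$. Therefore $A$ meets exactly two classes of $\cY$. By symmetry, $Y\setminus A$ also lies in a single class of $\cX$, and this class is $X$ because $X$ meets $Y$. It follows that $A\cup X=Y\cup Y'$. By \oref{cross} (ii) this set satisfies (a), a contradiction.
\end{proof}

Repeating this step, we cover all balls with only $c-1$ sets.

\begin{lemma}\label{lem:cover}
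Let $\cX$ and $\cY$ be equivalent colorings, and let $A$ be a class of one of them that contains no class of the other. Then there are disconnected sets $Z_1,\dots,Z_t$, where $1\le t\le c-1$, such that

\noindent (i) $A$ is a proper subset of $Z_1$,

\noindent (ii) $Z_i$ meets $Z_{i-1}$ whenever $1<i<t$,

\noindent (iii) the balls outside $Z_1\cup\dots\cup Z_t$ are covered by at most $c-1-t$ classes of $\cX$ or of $\cY$.
\end{lemma}

\begin{proof}
At the start of step $i$ we have the set $U_i=V\setminus(Z_1\cup\dots\cup Z_{i-1})$ and a class $A_i$ of $\cX$ or $\cY$ with the following properties. The restrictions of $\cX$ and $\cY$ to $U_i$ have at most $c-i+1$ classes each, and $A_i\cap U_i$ is a class of exactly one of them. We begin with $U_1=V$ and $A_1=A$. Apply \lref{step} to the two restrictions and $A_i\cap U_i$, exchanging the roles of $\cX$ and $\cY$ if necessary.

If (a) holds, put $t=i$ and $Z_t=Z$, and stop. As $Z_t$ contains two classes of one restriction, we have $c-t+1\ge2$, and the remaining at most $c-t-1$ classes of that restriction cover $U_t\setminus Z_t$. This gives (iii).

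Otherwise (b) holds. Let $B_i$ and $A_{i+1}$ be the classes of the original colorings that restrict to $B$ and $A'$, and put $Z_i=A_i\cup B_i$. This set is disconnected by \oref{cross} (i), and it meets $A_{i+1}$. Both restrictions lose a class when we pass to $U_{i+1}$, and by (b) the class $A_{i+1}$ has the required property. We continue with step $i+1$.

The sets $U_i$ shrink, so the process stops. For $1<i<t$ we have $Z_i\supseteq A_i$, which gives (ii). Finally, $Z_1$ contains $A$, and it also contains a second class of the same coloring or a class of the other coloring. Neither of these lies in $A$, so (i) holds.
\end{proof}

\section{Plurality}
\label{sec:plur}

We start with arbitrary positive weights. Call a set $F\subseteq V$ \textit{decisive} if $V\setminus F$ can be covered by at most $c-2$ sets, each of weight at most $w(F)$, with equality for at most one of them. Shrinking the covering sets, we may always assume that they partition $V\setminus F$. Thus $F$ is decisive if and only if it is a heaviest class in a coloring that has at most $c-1$ classes and at most two heaviest ones. The following theorem is a plurality counterpart of the connectivity criterion for the $k$-majority problem in \cite[Theorem 3.2]{GKPP}.

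\begin{theorem}\label{thm:char}
For any positive weights, $G$ identifies the plurality class if and only if every decisive set is connected.
\end{theorem}

\begin{proof}
Suppose that a decisive set $F$ is disconnected. Take a coloring with at most $c-1$ classes in which $F$ is the plurality class or one of exactly two heaviest classes, and split $F$ as in \oref{split}. In the first case $F$ ceases to be the plurality class, and in the second case a plurality class appears. So $G$ does not identify the plurality class.

\medskip

Conversely, suppose that $\cX$ and $\cY$ are equivalent colorings and that $P$ is the plurality class of $\cX$ but not of $\cY$. We have to find a disconnected decisive set.

Either $P$ is not common, or some other class of $\cY$ has weight at least $w(P)$, and then that class is not common. Let $A$ be a heaviest class among those that are not common, taken from $\cY$ if possible. Then $w(A)\ge w(P)$, so no class of $\cX$ or $\cY$ is heavier than $A$.

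Furthermore, the coloring to which $A$ does not belong has at most one class of weight $w(A)$. If $A\in\cY$, this holds because $\cX$ has a plurality class. If $A\in\cX$, then $A=P$. In this case the common classes are lighter than $A$, and so are the other classes of $\cY$ by the choice of $A$.

\medskip

\textit{Case 1: $A$ contains a class $B$ of the other coloring.} Since $A\ne B$, a second class $B'$ of that coloring meets $A$. The set $F=A\cup B'$ is disconnected by \oref{cross} (i). It contains $B$ and $B'$, so the remaining at most $c-2$ classes of their coloring cover $V\setminus F$. These have weight at most $w(A)\le w(F)$, and at most one of them has weight $w(A)$. Hence $F$ is decisive.

\medskip

\textit{Case 2: $A$ contains no class of the other coloring.} Take $Z_1,\dots,Z_t$ from \lref{cover}, and let $F=Z_j$ be a heaviest one among them. By (i) we have $w(F)>w(A)$, so every class of $\cX$ and $\cY$ is lighter than $F$. If $t=1$, then $F$ is decisive by (iii).

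Let $t\ge2$, put $k=\min\{j,t-1\}$, and define
\[
Z_i'=\left\{\begin{array}{ll}
Z_i\setminus Z_{i+1} & \textrm{if $i<k$,}\\
Z_i\setminus Z_{i-1} & \textrm{if $k<i<t$,}\\
Z_i & \textrm{if $i=k$ or $i=t$.}
\end{array}\right.
\]
These sets have the same union as the $Z_i$. Indeed, if a ball lies in $Z_i$ for some $i<t$ and we choose such an $i$ nearest to $k$, then the ball lies in $Z'_i$. By (ii), every $Z_i'$ with $i\notin\{k,t\}$ is a proper subset of $Z_i$, so it is lighter than $F$. Note also that $j\in\{k,t\}$. The $t-1$ sets $Z'_i$ with $i\ne j$ and the at most $c-1-t$ classes given by (iii) cover $V\setminus F$. None of them is heavier than $F$, and at most one has the same weight. Hence $F$ is decisive.
\end{proof}

\begin{proof}[Proof of \tref{main}]
Put $q=\lceil\frac{n-2}{c-1}\rceil$, so that $q\ge1$ and $2q+1\le n\le(c-1)q+2$. A non-empty set of $k$ balls is decisive if and only if
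\[
n-k\le(c-2)(k-1)+1 .
\]
This is the same as $n-2\le(c-1)(k-1)$, that is, $k\ge q+1$. A graph is $(n-q)$-connected precisely when all its sets of at least $q+1$ vertices are connected. By \tref{char}, every such graph solves the problem.

Now let $G$ be a graph that is not $(n-q)$-connected. Then there are disjoint non-empty sets $F_1,F_2$ with no edge between them such that $F=F_1\cup F_2$ has at least $q+1$ elements. Deleting balls, we may assume that $|F|=q+1$.

If $n\ge 2q+2$, choose $R\subseteq V\setminus F$ with $|R|=q+1$, and divide the remaining $n-2q-2\le(c-3)q$ balls into at most $c-3$ classes of size at most $q$. Then $F$ and $R$ are the two largest classes, and \oref{split} (i) applies. If $n=2q+1$, apply \oref{split} (ii) to the coloring $\{F,V\setminus F\}$, whose second class has size $q\ge\max\{|F_1|,|F_2|\}$. In both cases $G$ does not solve the problem.

Harary \cite{H} proved that for $2\le\kappa<n$ the minimum number of edges of a $\kappa$-connected graph on $n$ vertices is $\lceil\kappa n/2\rceil$. Taking $\kappa=n-q$ gives the formula.
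\end{proof}

The same number of queries is optimal for two related tasks. By \tref{char}, it is enough for listing all plurality balls. It is also necessary for merely deciding whether a plurality ball exists. Indeed, if some degree is less than $n-q$, then we can take $|F_1|=1$ above, and in both cases exactly one of the two equivalent colorings has a plurality class.

For general weights, showing one plurality ball can be easier than identifying the class. For instance, no query is needed for it if one ball outweighs all the others together. So for that task the condition in \tref{char} is sufficient but not always necessary.

\section{Weighted plurality}
\label{sec:weight}

In this section we prove \tref{weight}. We write $r=c-1$. As in \cite{GKPP}, the construction starts from a complete multipartite graph whose parts have nearly equal weights. In such a graph every disconnected set lies inside one part. We use $r$ parts, and we rearrange the two heaviest ones with the help of the following lemma.

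\begin{lemma}\label{lem:half}
On any $N\ge1$ balls with positive weights of sum $W$, there is a graph with at most $\lfloor N^2/4\rfloor+\lfloor N/2\rfloor$ edges in which every disconnected set has weight less than $W/2$.
\end{lemma}

\begin{proof}
Number the balls so that $w(1)\ge w(2)\ge\dots\ge w(N)$, and let $E=\{2,4,\dots\}$ and $O=\{3,5,\dots\}$. Comparing each ball with the preceding one gives $w(O)\le w(E)\le w(1)+w(O)$. Hence $w(O)<W/2$ and $w(E)\le W/2$. If $w(E)<W/2$, take the complete multipartite graph with parts $\{1\}$, $E$ and $O$. It has $\lfloor(N-1)^2/4\rfloor+N-1\le\lfloor N^2/4\rfloor+\lfloor N/2\rfloor$ edges, as required.

If $w(E)=W/2$, then $N=2m$ is even and $w(2i-1)=w(2i)$ for every $i$. Rename the balls $u_1,\dots,u_m,v_1,\dots,v_m$, where $w(u_i)=w(v_i)=a_i$ and $a_1\ge\dots\ge a_m$. Thus $\sum_i a_i=W/2$. For $m=1$ take a single edge. For $m\ge2$ we use the graph given in \cite{GKPP} for three colors and equal weights. It consists of the paths $u_1\dots u_m$ and $v_1\dots v_m$ and of all pairs $u_iv_j$ except those with $2\le i=j\le m-1$. It has $m^2+m$ edges.

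Let $F$ be disconnected. By symmetry, assume that $F$ contains $\alpha$ of the $u_i$ and $\beta$ of the $v_i$, where $\alpha\ge\beta$.

If $\beta=0$, then $F$ is a proper subset of the first path, so $w(F)<W/2$.

If $\beta=1$ and $v_i\in F$, then $2\le i\le m-1$, $u_i\in F$ and $u_{i-1},u_{i+1}\notin F$, as otherwise $F$ would be connected. Hence $w(F)\le W/2-a_{i-1}-a_{i+1}+a_i<W/2$.

If $\alpha=\beta=2$, then $F=\{u_i,u_j,v_i,v_j\}$ with $2\le i$ and $i+2\le j\le m-1$. The indices $i-1,i,j-1,j$ are distinct and less than $m$, so
\[
w(F)=2a_i+2a_j\le a_{i-1}+a_i+a_{j-1}+a_j<W/2 .
\]

Finally, $\beta\ge2$ and $\alpha\ge3$ is impossible. In that case any two of the $v_i$ in $F$ have a common neighbor in $F$, and each $u_i\in F$ is adjacent to one of them, so $F$ is connected.
\end{proof}

\begin{proof}[Proof of the upper bound in \tref{weight}]
Partition $V$ into $r$ possibly empty parts with $w(V_1)\ge\dots\ge w(V_r)$, so that $\lambda=w(V_1)$ is minimum and, subject to this, the number $j$ of parts of weight $\lambda$ is minimum. A decisive set $F$ is a heaviest part in a partition into $r$ parts with at most two heaviest ones. Hence $w(F)\ge\lambda$, and if $j\ge3$, then $w(F)>\lambda$.

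If $j\ge3$, let $G$ be the complete multipartite graph with parts $V_1,\dots,V_r$. It has at most $t_r(n)$ edges. Its disconnected sets have weight at most $\lambda$, so it solves the problem by \tref{char}.

If $j\le2$, put $U=V_1\cup V_2$. Let $G$ be the complete multipartite graph with parts $U,V_3,\dots,V_r$, together with the graph of \lref{half} on $U$. Since $w(U)\le2\lambda$ and $w(V_i)<\lambda$ for $i\ge3$, every disconnected set is lighter than $\lambda$. Again \tref{char} applies, and it remains to count the edges.

Let $n_1=\lceil|U|/2\rceil$, $n_2=\lfloor|U|/2\rfloor$ and $n_i=|V_i|$ for $i\ge3$. Write $K(n_1,\dots,n_r)$ for the number of edges of the complete multipartite graph with these part sizes. Then
\begin{align*}
e(G)&\le K(n_1,\dots,n_r)+n_2\\
&=K(n_1-1,n_2,\dots,n_r)+n-(n_1-n_2)\\
&\le t_r(n-1)+n-(n_1-n_2).
\end{align*}
Suppose that $r$ divides $n-1$. If $n_1=n_2$, then the last inequality is strict, because the part sizes $n_1-1$ and $n_2$ differ. So $e(G)\le t_r(n-1)+n-1$ if $r$ divides $n-1$, and $e(G)\le t_r(n-1)+n$ otherwise. As $t_r(n)=t_r(n-1)+n-1-\lfloor\frac{n-1}{r}\rfloor$, in both cases the bound equals $t_r(n)+\lceil\frac{n-1}{r}\rceil$.
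\end{proof}

\begin{proof}[Proof of the lower bound in \tref{weight}]
Write $n=rm+s$ with $1\le s\le r$ and $m\ge1$. We choose the weights according to $s$. Let $G$ solve the problem for these weights, and let $H$ be its complement. The Tur\'an graph has $r\binom m2+sm$ non-edges, and $\lceil\frac{n-1}{r}\rceil$ is $m$ for $s=1$ and $m+1$ otherwise. So we have to prove that
\begin{equation}\label{eq:goal}
2e(H)\le\left\{\begin{array}{ll}
rm(m-1) & \textrm{if $s=1$,}\\
rm(m-1)+2sm-2(m+1) & \textrm{if $s\ge2$.}
\end{array}\right.
\end{equation}
Let $N_H[x]$ consist of the ball $x$ and its neighbors in $H$. Every subset of $N_H[x]$ that contains $x$ and at least one further ball is disconnected.

\medskip

\textit{Case 1: $s=1$.} If $m=1$, then $n=c$, and for equal weights $G$ is complete by \tref{main}. Let $m\ge2$. Give one ball $h$ weight $2$ and the other $rm$ balls weight $1$. If $w(F)=m+1$, then $V\setminus F$ has weight $(r-1)m+1$. It can be divided into one class of weight $m+1$, which contains $h$ if $h\notin F$, and $r-2$ classes of weight $m$. By \oref{split} (i), $F$ is connected.

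It follows that $w(N_H[x])\le m$ for every $x\ne h$. Otherwise $N_H[x]$ would contain a disconnected set of weight exactly $m+1$, consisting of $m+1$ balls of weight $1$, or of $h$ and $m-1$ balls of weight $1$, with $x$ among them. Every edge of $H$, whether it contains $h$ or not, contributes $2$ to the sum below, so
\[
2e(H)=\sum_{x\ne h}\bigl(w(N_H[x])-1\bigr)\le rm(m-1).
\]

\medskip

\textit{Case 2: $s\ge2$.} Give $s-2$ \textit{light} balls weight $1-\varepsilon$, where $0<\varepsilon<\frac1{m+2}$, and give the others weight $1$. Let $F$ consist of $m+1$ balls of weight $1$. Divide $V\setminus F$ into $s-1$ classes of size $m+1$ and $r-s$ classes of size $m$, putting the light balls into distinct classes of size $m+1$. Exactly one of these classes has weight $m+1$, and the others are lighter. By \oref{split} (i), $F$ is connected. Therefore $N_H[x]$ contains a light ball whenever $|N_H[x]|\ge m+1$.

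Next we show that $|N_H[x]|\le m+1$ for every $x$. Otherwise take $F\subseteq N_H[x]$ with $x\in F$ and $|F|=m+2$. A light ball exists by the previous paragraph, so $r\ge s\ge3$. Among the $(r-1)m+s-2$ balls outside $F$, at least $(r-1)m\ge m+1$ have weight $1$. Let $m+1$ of these form a class $R$, and divide the remaining $(r-2)m+s-3$ balls into at most $r-2$ classes of size at most $m+1$. Since $w(F)\ge(m+2)(1-\varepsilon)>m+1$, the plurality class is $F$. But neither $\{x\}$ nor $F\setminus\{x\}$ is heavier than $R$, contrary to \oref{split} (ii).

Thus all degrees in $H$ are at most $m$, and every ball of degree $m$ lies in $N_H[y]$ for some light ball $y$. There are at most $(s-2)(m+1)$ such balls, so
\[
2e(H)\le n(m-1)+(s-2)(m+1)=rm(m-1)+2sm-2(m+1).
\]
This proves \eqref{eq:goal}.
\end{proof}

The graphs in the upper bound identify the whole plurality class, so \tref{weight} gives the worst case for that task as well.

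\end{document}
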